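\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tT}{\widetilde{\mathcal T}}
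\newcommand{\mono}{\mathsf{M}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\hang}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Monodromy of abelian fivefolds attached to cubics]{On the monodromy of the abelian fivefolds attached to cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D05; Secondary 14J70, 14K30}

\begin{abstract}
Achter determined the integral $\ell$-adic monodromy groups of the abelian fivefolds attached to cubic threefolds and to cubic surfaces. We give a short proof of his theorem which uses neither Shimura varieties nor prior knowledge of the complex monodromy groups. The symplectic group comes from a Lefschetz pencil. The special unitary group is generated by four copies of $\SL_2(\ZZ_\ell)$, which come from four Hesse pencils through the Fermat cubic.
\end{abstract}

\maketitle

\section{Introduction}

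A smooth cubic threefold has an associated principally polarized abelian fivefold, whose Tate module is the middle cohomology of the threefold. A smooth cubic surface $F=0$ determines the threefold $F+x_5^3=0$, and so an abelian fivefold on which the Eisenstein integers act. Achter \cite[Thm.~4.3]{achter} computed the geometric $\ZZ_\ell$-monodromy groups of these two families, in positive characteristic as well as in characteristic zero. The first group is $\Sp_{10}(\ZZ_\ell)$. The second consists of the unitary matrices of size five whose determinant is a unit of the Eisenstein integers. We reprove this result, under the same hypotheses, as Theorem \ref{thmain}.

Several approaches are already available. For threefolds, Achter extends Collino's degeneration to positive characteristic and invokes the monodromy of hyperelliptic curves. For surfaces, he uses the open immersion of their moduli stack in a unitary Shimura variety \cite{achtertorelli}, counts the components of its level covers ad\`elically, and specializes by means of arithmetic toroidal compactifications. One could instead specialize the complex monodromy groups, found by Beauville \cite{beauville} and by Allcock, Carlson and Toledo \cite[Thm.~2.14]{act}, but then the work lies in those two theorems. A third method, applied to related families in \cite{hall,rains,xiaxu}, rests on the classification of finite linear groups generated by pseudoreflections, with a separate step to pass from $\FF_\ell$ to $\ZZ_\ell$.

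Our main observation is that the unitary case reduces to the case of plane cubics. The threefold
\[
x_1^3+x_2^3+x_3^3-3tx_1x_2x_3+x_4^3+x_5^3=0
\]
contains three cones over a member of the Hesse pencil. By intersecting these cones, one finds that the monodromy group of this family contains the special unitary group of a coordinate plane in the cohomology of the Fermat cubic. Permuting the variables gives four such planes, and their groups generate the special unitary group of rank five.

In Section \ref{secmono} we treat all hypersurfaces of odd dimension (Proposition \ref{prophyp}), and in particular both cubic threefolds and plane cubics. In Section \ref{seccyclic} we carry out the argument just described (Proposition \ref{propsu}) and compute the determinant (Lemma \ref{lemdet}). The group theory is done by hand, directly over $\ZZ_\ell$, and does not distinguish split from inert primes. The geometric results we quote are the basic facts on Lefschetz pencils, Griffiths' residue basis, the Hesse normal form, and the description of the Tate module mentioned above. The results of \cite{achter} on Hodge groups and on the 27 lines do not depend on its monodromy theorem, and are not discussed here.

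Section \ref{secmono} follows the outline of the argument with $\QQ_\ell$-coefficients in \cite[\S5]{weil1}. Lemma \ref{lemsp} is a variant of known results on transvections \cite{mclaughlin,janssen,hall}, included for its short proof. In Section \ref{seccyclic}, the one-parameter family and the elliptic curves in its intermediate Jacobians were studied by Roulleau \cite[\S4]{roulleau}, and the map attached to a cone is a cylinder map as in \cite{cg}. Achter and Pries \cite{achterpries} generate unitary monodromy from smaller unitary groups, which they obtain by degenerating curves. Landi \cite{landi} uses automorphisms of special cubic surfaces as a source of monodromy, as we do in Lemma \ref{lemdet}.

\section{Background and Notation}

Throughout, $k$ is an algebraically closed field, $\ell$ is an odd prime, and $2\ell\in k^\times$. In Sections \ref{subsecdiag}, \ref{subsecunitary} and \ref{seccyclic} we also assume that $3\in k^\times$ and $\ell\ge5$. We fix an isomorphism $\ZZ_\ell(1)\cong\ZZ_\ell$ over $k$, and usually omit Tate twists. The monodromy group of a lisse sheaf $\mathcal F$ on a connected base $S$ is written $\mono(\mathcal F\to S)$.

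\subsection{Spaces of cubics}

Let $\tS$ and $\tT$ be the schemes of smooth cubic forms in four and five variables. Let $h:\mathcal Z\to\tT$ be the universal threefold and, with $3$ inverted, define $\tilde\phi:\tS\to\tT$ by $F\mapsto F+x_5^3$. Write $f:\mathcal X\to\mathcal A_5$ for the universal principally polarized abelian fivefold. The Prym construction gives a morphism $\tilde\varpi:\tT_k\to\mathcal A_{5,k}$ and an isomorphism \cite[Prop.~3.6]{achtertorelli}
\begin{equation}\label{eqprym}
\tilde\varpi^*R^1f_*\ZZ_\ell\cong R^3h_*\ZZ_\ell(1).
\end{equation}
We need this only to restate the result for threefolds in terms of abelian varieties.

If $Z$ is a smooth hypersurface of odd dimension $n$ and degree at least three, then $H=H^n(Z,\ZZ_\ell)$ is free of positive rank, $H/\ell H=H^n(Z,\FF_\ell)$, and cup product is a perfect alternating form $\ang{\cdot,\cdot}$ on $H$. The rank is $2$ for a plane cubic and $10$ for a cubic threefold.

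\subsection{Diagonal automorphisms}\label{subsecdiag}

Let $Z$ be a smooth complex cubic threefold with equation $\Phi=0$, and let $\Omega=\sum_i(-1)^ix_i\,dx_1\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_5$. By \cite{griffiths}, the five classes $\eta_i=\Res(x_i\Omega/\Phi^2)$ and their complex conjugates form a basis of $H^3(Z,\CC)$. If $a=\diag(a_1,\dots,a_5)$ fixes $\Phi$, then
\begin{equation}\label{eqres}
a^*\eta_i=a_i\det(a)\,\eta_i.
\end{equation}

Let $\zeta$ be a primitive cube root of unity, and fix a homomorphism $\ZZ[\zeta]\to k$. Let $\sigma_j$ be the substitution which multiplies $x_j$ by $\zeta$. If $\Phi=F+x_5^3$, then \eqref{eqres} shows that $\sigma_5^*$ has only the eigenvalues $\zeta^{\pm1}$. Letting $\zeta$ act as $\sigma_5^*$ thus makes $H^3(Z,\ZZ)$ a free $\ZZ[\zeta]$-module of rank five. Its complexification is the $\zeta$-eigenspace of $\sigma_5^*$:
\begin{equation}\label{eqeigen}
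H^3(Z,\ZZ)\otimes_{\ZZ[\zeta]}\CC\cong\CC\eta_1\oplus\cdots\oplus\CC\eta_4\oplus\CC\bar\eta_5.
\end{equation}

Put $\cO=\ZZ[\zeta]\otimes\ZZ_\ell$ and $\cH=\tilde\phi^*R^3h_*\ZZ_\ell$. The sheaf $\cH$ is lisse on the connected scheme $\tS_{\ZZ[\zeta,1/6\ell]}$. By comparison with a complex fiber, it is a sheaf of free $\cO$-modules of rank five. For the same reason, if $F$ and a group of its diagonal automorphisms are defined over $\ZZ[e^{2\pi i/24},1/6\ell]$, then the $\cO$-linear action of the group on the stalk $\cH_F$ over $k$ can be computed over $\CC$, from \eqref{eqres} and \eqref{eqeigen}.

\subsection{Unitary groups}\label{subsecunitary}

The algebra $\cO$ is \'etale over $\ZZ_\ell$. Its trace form is therefore perfect, and the norm $N(a)=a\bar a$ maps $\cO^\times$ onto $\ZZ_\ell^\times$. The elements $\zeta-1$ and $\theta=\zeta-\bar\zeta$ are units.

Let $H$ be a stalk of $\cH$ over $k$. Since $\sigma_5$ preserves cup products, the rule
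\begin{equation}\label{eqherm}
\ang{ax,y}=\tr\bigl(a\hang{x,y}/\theta\bigr)\qquad(a\in\cO)
\end{equation}
defines a perfect Hermitian form $\hang{\cdot,\cdot}$ on $H$. Monodromy commutes with $\sigma_5$, and so lies in the unitary group $\Un(H)$. Let $\mu_6=\ZZ[\zeta]^\times\subset\cO^\times$, and set
\[
\Un^*(H)=\{g\in\Un(H):{\det}_{\cO}(g)\in\mu_6\}.
\]
The group $\Un^*(\ZZ_\ell)$ of \cite{achter} is obtained in the same way from $\cO^5$ with the form $\diag(1,1,1,1,-1)$. That module has an orthonormal basis, because $-1$ is a norm. So does $H$ (Section \ref{subsecfermat}), and hence $\Un^*(H)\cong\Un^*(\ZZ_\ell)$.

\section{Integral monodromy}\label{secmono}

We first give a criterion for transvections to generate a symplectic group, and verify it for a Lefschetz pencil. We then prove the main theorem, deferring two calculations for cubic surfaces to Section \ref{seccyclic}.

\subsection{Transvections}

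Let $H\neq0$ be a free $\ZZ_\ell$-module of finite rank with a perfect alternating form. Call a vector \emph{primitive} if it is nonzero modulo $\ell$. For $v\in H$ and $a\in\ZZ_\ell$, put
\[
T_v^a(x)=x+a\ang{x,v}v,\qquad T_v=T_v^1.
\]
As over any local ring, these transvections generate $\Sp(H)$ \cite{klingenberg}.

\begin{lemma}\label{lemsp}
Let $G\subset\Sp(H)$ be a closed subgroup, and let $D=\{v\in H:T_v\in G\}$. If the $T_v$ with $v\in D$ act irreducibly on $H/\ell H$, then $G=\Sp(H)$.
\end{lemma}

\begin{proof}
If $v\in D$, then $T_v^a\in G$ for all $a\in\ZZ_\ell$. So it suffices to show that $D=H$. The set $D$ is closed and $G$-stable, and it is stable under scalars since $T_{av}=T_v^{a^2}$. Moreover,
\begin{equation}\label{eqspan}
\text{if $u,v\in D$ and $\ang{u,v}$ is a unit, then $\ZZ_\ell u+\ZZ_\ell v\subset D$.}
\end{equation}
Indeed, each vector in this span is a multiple of some $T_u^a(v)$ or $T_v^a(u)$.

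By irreducibility, $D$ contains a primitive vector $u$, and some $T_v$ with $v\in D$ moves $u$ modulo $\ell$. Then \eqref{eqspan} applies to $P=\ZZ_\ell u+\ZZ_\ell v$, and $H=P\oplus P^\perp$. The $T_u^a$ and $T_v^a$ fix $P^\perp$ and generate $\SL(P)$, which is transitive on the primitive vectors of $P$. Consequently the set
\[
W=\{w\in P^\perp:p+w\in D\}
\]
is the same for all primitive $p\in P$.

We claim that $W$ is a submodule. Given $w,w'\in W$, put $p=u$ if $\ang{w,w'}$ is a unit, and $p=v$ otherwise. In both cases $\ang{u+w,p+w'}$ is a unit, so $(u+p)+(w+w')\in D$. Since $\ell$ is odd, $u+p$ is primitive, and thus $w+w'\in W$. The claim follows, as $W$ is closed and contains $0$.

Next, let $\delta=p+w\in D$, with $p\in P$ and $w\in P^\perp$, and suppose that $\delta$ is not orthogonal to $P+W$ modulo $\ell$. We show that $w\in W$. This is clear if $p$ is primitive. If not, $\ang{w,w'}$ is a unit for some $w'\in W$. Applying \eqref{eqspan} to $\delta$ and $u+w'$ gives $w+w'\in W$, so again $w\in W$. It follows that every $T_\delta$ with $\delta\in D$ preserves the image of $P+W$ in $H/\ell H$. By irreducibility and Nakayama's lemma, $W=P^\perp$.

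Thus $D$ contains each vector whose component in $P$ is primitive. If $x$ is any other primitive vector, choose $w\in P^\perp$ with $\ang{w,x}=1$. Then \eqref{eqspan}, applied to $u+w$ and $u+w+x$, gives $x\in D$. Hence $D=H$.
\end{proof}

\subsection{Hypersurfaces of odd dimension}

Let $n$ be odd and $d\ge3$. A general pencil of hypersurfaces of degree $d$ in $\PP^{n+1}_k$ is a Lefschetz pencil \cite[XVII, 2.5]{sga7}. Blowing up its smooth base locus $B$ gives a fibration $\pi:Y\to\PP^1$. Let $H$ be the middle $\ZZ_\ell$-cohomology of a smooth fiber, and let $\Gamma\subset\Sp(H)$ be the monodromy group of the pencil. Picard--Lefschetz theory (\cite[XV, \S3]{sga7} and \cite[4.3, 5.4, 5.8]{weil1}) attaches to the singular fibers $Y_s$ vanishing cycles $\delta_s\in H$ with the following properties.
\begin{itemize}
\item[(L1)] The $T_{\delta_s}$ generate $\Gamma$ topologically.
\item[(L2)] Up to sign, the $\delta_s$ are conjugate under $\Gamma$.
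\item[(L3)] Specialization identifies $H^n(Y_s,\FF_\ell)$ with $\delta_s^\perp\subset H/\ell H$.
\end{itemize}
(The first two are usually stated over $\QQ_\ell$, which is equivalent because $H$ is torsion-free. The third is part of the local sequence of vanishing cycles.)

\begin{proposition}\label{prophyp}
For odd $n$ and $d\ge3$, the monodromy group of the middle $\ZZ_\ell$-cohomology, over the $k$-scheme of smooth forms of degree $d$ in $n+2$ variables, is the full symplectic group.
\end{proposition}

\begin{proof}
After one point is removed, the pencil lifts to an affine line of forms. So the group in question contains $\Gamma$. By (L1) and Lemma \ref{lemsp}, it is enough to show that $\Gamma$ acts irreducibly on $H/\ell H$.

Write $R^i=R^i\pi_*\FF_\ell$. We first check that $R^n$ has no nonzero global section. The Leray spectral sequence gives an exact sequence
\[
H^n(Y,\FF_\ell)\longrightarrow H^0(\PP^1,R^n)\xrightarrow{\ d_2\ }H^2(\PP^1,R^{n-1}).
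\]
The first term is $H^n(\PP^{n+1},\FF_\ell)\oplus H^{n-2}(B,\FF_\ell)$, which vanishes by weak Lefschetz because $n$ is odd. Every fiber, singular or not, has smooth affine complement in $\PP^{n+1}$. So weak Lefschetz also shows that $R^{n-1}$ is the constant sheaf $H^{n-1}(\PP^{n+1},\FF_\ell)$, and that this injects into $H^{n-1}(B,\FF_\ell)$. Restriction to the exceptional divisor $B\times\PP^1$ is therefore injective on the target of $d_2$. The spectral sequence of $B\times\PP^1\to\PP^1$ degenerates, so $d_2=0$ and $H^0(\PP^1,R^n)=0$.

By (L1) and (L3), a class in $H/\ell H$ orthogonal to all the $\delta_s$ extends to a global section of $R^n$, and is therefore zero. Equivalently, the $\delta_s$ span $H/\ell H$. Now a nonzero $\Gamma$-stable subspace contains some $x$ with $\ang{x,\delta_s}\ne0$ for some $s$. It then contains $T_{\delta_s}(x)-x$, hence $\delta_s$, and hence by (L2) all the vanishing cycles. So it is the whole space.
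\end{proof}

\subsection{Cubic threefolds and cubic surfaces}

\begin{theorem}[{\cite[Thm.~4.3]{achter}}]\label{thmain}
For every algebraically closed field $k$ and odd prime $\ell$ with $2\ell\in k^\times$, one has
\begin{enumerate}
\item $\mono(R^1f_*\ZZ_\ell\to\tilde\varpi(\tT_k))\cong\Sp_{10}(\ZZ_\ell)$;
\item $\mono(R^3h_*\ZZ_\ell(1)\to\tT_k)\cong\Sp_{10}(\ZZ_\ell)$;
\item $\mono(\tilde\phi^*R^3h_*\ZZ_\ell(1)\to\tS_k)\cong\Un^*(\ZZ_\ell)$, provided that $\ell\ne3$ and $3\in k^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is the case $n=d=3$ of Proposition \ref{prophyp}.

Pulling back a sheaf can only shrink its monodromy group. So, by \eqref{eqprym} and (b), the group in (a) contains the symplectic group of the cup product. It also preserves the perfect form given by the principal polarization. That form is then a unit multiple of the cup product, since only scalars commute with $\Sp_{10}(\ZZ_\ell)$. This proves (a).

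The group in (c) lies in $\Un(H)$, where $H$ is a stalk of $\cH$. It contains $\SU(H)$ by Proposition \ref{propsu}, and its image under the determinant is $\mu_6$ by Lemma \ref{lemdet}. It therefore equals $\Un^*(H)$.
\end{proof}

\section{Monodromy groups for cyclic cubic threefolds}\label{seccyclic}

Take the Fermat form $x_1^3+\cdots+x_4^3$ as base point of $\tS_k$. Let $H$ be the stalk of $\cH$ there, and let $G=\mono(\cH\to\tS_k)\subset\Un(H)$.

\subsection{Coordinates on the Fermat cubic}\label{subsecfermat}

The group $A=\ang{\sigma_1,\dots,\sigma_5}$ acts unitarily on $H$. By \eqref{eqres}, it acts on the five lines in \eqref{eqeigen} through distinct characters. The corresponding idempotents of $\ZZ[\zeta,1/3][A]$ give a decomposition
\[
H=\cO e_1\oplus\cdots\oplus\cO e_5.
\]
The summands are orthogonal, since the characters are distinct and $\zeta-1$ is a unit. Each $\hang{e_i,e_i}$ is then a unit of $\ZZ_\ell$, hence a norm, and we rescale to make the basis orthonormal. In this basis, \eqref{eqres} gives
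\begin{equation}\label{eqtwo}
(\sigma_4\sigma_5)^*=\diag(\zeta^2,\zeta^2,\zeta^2,1,1),\qquad
(\sigma_1\sigma_2^{-1})^*=\diag(\zeta,\zeta^2,1,1,1).
\end{equation}
Let $S_{ij}\subset\SU(H)$ be the group $\SU(\cO e_i\oplus\cO e_j)$, acting trivially on the other basis vectors. The next lemma is elimination by plane (Givens) rotations.

\begin{lemma}\label{lemsu}
The groups $S_{15}$, $S_{25}$, $S_{35}$ and $S_{45}$ generate $\SU(H)$.
\end{lemma}

\begin{proof}
The element of $S_{j5}$ with $e_5\mapsto e_j\mapsto-e_5$ conjugates $S_{i5}$ to $S_{ij}$, so we may use all the $S_{ij}$. If $N(a)+N(b)$ is a unit, it equals $N(c)$ for some $c\in\cO^\times$, and the special unitary matrix
\[
\begin{pmatrix}\bar a/\bar c&\bar b/\bar c\\-b/c&a/c\end{pmatrix}
\]
takes $(a,b)$ to $(c,0)$.

Let $m\ge2$, and let $v=\sum_{i\le m}v_ie_i$ satisfy $\sum N(v_i)=1$. If $v$ has more than one nonzero coordinate, then $N(v_i)+N(v_j)$ is a unit for some two of them. This is clear if there are exactly two. If there are three or more and all these sums vanish modulo $\ell$, then so does every $2N(v_i)$, which contradicts $\sum N(v_i)=1$. We can therefore remove nonzero coordinates until only one is left. One more rotation, with $c=1$, gives $e_m$. Thus a product of elements of the $S_{ij}$ with $i,j\le m$ takes $v$ to $e_m$.

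Given $g\in\SU(H)$, apply this for $m=5,4,3,2$ in turn, to reduce to the case where $g$ fixes $e_5,\dots,e_2$. Then $g=1$, since $\det g=1$.
\end{proof}

\subsection{Hesse pencils}

Let $\Lambda=\Spec k[t,(t^3-1)^{-1}]$ and $q_t=x_1^3+x_2^3+x_3^3-3tx_1x_2x_3$. Over $\Lambda$ we have smooth families of curves and of cyclic cubic threefolds,
\[
C_t:\ q_t=0,\qquad\qquad Z_t:\ q_t+x_4^3+x_5^3=0,
\]
and $H=H^3(Z_0,\ZZ_\ell)$. We use the classical Hesse normal form: an elliptic curve over a field $K\supset k$, all of whose $3$-torsion is rational, is isomorphic over $K$ to $C_t$ for some $t\in\Lambda(K)$ (see, e.g., \cite{att}).

Note also that $\SL_2(\ZZ_\ell)$ is perfect for $\ell\ge5$. Indeed, it is generated by elementary matrices, and the commutator of $\diag(2,1/2)$ with $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ is $\left(\begin{smallmatrix}1&3a\\0&1\end{smallmatrix}\right)$. We deduce the following special case of a theorem of Igusa \cite{igusa}.

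\begin{lemma}\label{lemhesse}
The image of $\pi_1(\Lambda,0)$ acting on $H^1(C_0,\ZZ_\ell)$ is $\SL_2(\ZZ_\ell)$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of the space of ternary cubic forms over $k$, and let $E/K$ be the Jacobian of the generic plane cubic. By Proposition \ref{prophyp}, the Galois representation on the first cohomology of $E$ has image $\SL_2(\ZZ_\ell)$. The extension $K'=K(E[3])$ has Galois group contained in the solvable group $\GL_2(\FF_3)$. Since $\SL_2(\ZZ_\ell)$ is perfect, the image is unchanged over $K'$. But $E_{K'}$ is a pullback of the family $C_t$.
\end{proof}

\begin{proposition}\label{propsu}
The group $G$ contains $\SU(H)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemsu} and the symmetry among $x_1,\dots,x_4$, it suffices to show that $S_{45}\subset G$. Let $\Gamma\subset G$ be the monodromy group of the family $Z_t$, and let $M=\cO e_4\oplus\cO e_5$. The two automorphisms in \eqref{eqtwo} act on the whole family, so they commute with $\Gamma$. Hence $\Gamma$ preserves $M$ and each of the lines $\cO e_1,\cO e_2,\cO e_3$, and its commutator subgroup fixes $e_1,e_2,e_3$. We will show that $\Gamma$ acts on $M$ with image $\SU(M)\cong\SL_2(\ZZ_\ell)$. Since this group is perfect, it will follow that $[\Gamma,\Gamma]=S_{45}$.

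Identify $C_t$ with $Z_t\cap\{x_4=x_5=0\}$. The hyperplane section $X=Z_t\cap\{x_4+x_5=0\}$ is the cone over $C_t$ with vertex $(0:0:0:1:-1)$. Blowing up the vertex gives a $\PP^1$-bundle $p:\widetilde X\to C_t$ and a map $j:\widetilde X\to Z_t$. These exist in families, so
\[
c=j_*p^*:H^1(C_0,\ZZ_\ell)\longrightarrow H
\]
is $\pi_1(\Lambda,0)$-equivariant. The automorphism $\sigma_4\sigma_5$ fixes the vertex and each point of $C_0$, so it acts on $\widetilde X$ over $C_0$ and fixes the image of $c$. By \eqref{eqtwo}, this image lies in $M$.

The automorphism $\sigma_5$ fixes $C_0$ pointwise, and cyclically permutes the three cones cut out by $x_4+\zeta^ix_5=0$. The scheme-theoretic intersection of any two of them is the smooth curve $C_0$. They therefore meet transversally, away from their vertices. Since $p^*\alpha$ restricts to $\alpha$ on $C_0$, the projection formula gives
\[
\ang{\zeta\,c(\alpha),c(\beta)}=\ang{\zeta^2c(\alpha),c(\beta)}=\int_{C_0}\alpha\cup\beta=\ang{\alpha,\beta}.
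\]
The elements $\zeta$ and $\zeta^2$ form a $\ZZ_\ell$-basis of $\cO$, and both have trace $-1$. So \eqref{eqherm} yields
\[
\hang{c(\alpha),c(\beta)}=-\theta\ang{\alpha,\beta}.
\]

Now let $\alpha,\beta$ be a symplectic basis of $H^1(C_0,\ZZ_\ell)$. The Gram matrix of $c(\alpha),c(\beta)$ is $-\theta J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It is invertible, so these two vectors are an $\cO$-basis of $M$. In this basis, the image of $\Gamma$ is $\SL_2(\ZZ_\ell)$, by Lemma \ref{lemhesse}. On the other hand, every $g\in\SL_2(\cO)$ satisfies $g^{\mathsf T}Jg=J$. It thus satisfies the unitary condition $g^{\mathsf T}J\bar g=J$ exactly when $g=\bar g$. Hence $\SU(M)=\SL_2(\ZZ_\ell)$ as well.
\end{proof}

\subsection{The determinant}

The Betti lattice bounds the determinant from above, and a single automorphism shows that the bound is attained.

\begin{lemma}\label{lemdet}
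We have ${\det}_{\cO}(G)=\mu_6$.
\end{lemma}

\begin{proof}
Let $\cL=(\bigwedge^5_{\cO}\cH)^{\otimes6}$, the tensor power being taken over $\cO$. Over $\CC$, topological monodromy acts on a free $\ZZ[\zeta]$-module, so its determinant lies in $\mu_6$. Hence $\cL$ is constant on $\tS_\CC$, and so on $\tS_{\bar\QQ}$. This gives ${\det}_{\cO}(G)\subset\mu_6$ in characteristic zero. In positive characteristic, fix $r\ge1$. The sheaf $\cL/\ell^r$ is constant on $\tS_K$ for some finite extension $K$ of the fraction field of the Witt vectors of $k$. Let $R$ be the valuation ring of $K$. Since $\tS_R$ is normal, a finite \'etale cover of it which splits generically is split. So $\cL/\ell^r$ is constant on $\tS_R$, and on its special fiber $\tS_k$. Thus ${\det}_{\cO}(G)\subset\mu_6$ in this case, too.

For the reverse inclusion we may change the base point. Let $\xi$ be a primitive $24$th root of unity, and put
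\[
F=x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^3,\qquad g=\diag(\xi,\xi^{-2},\xi^4,\xi^{-8}).
\]
Then $F\circ g=F$. The form $F$ is smooth over $\ZZ[1/6]$: the equations $x_i\,\partial F/\partial x_i=0$ force its four monomials to vanish, and then $\partial F/\partial x_4,\partial F/\partial x_3,\partial F/\partial x_2$ show in turn that $x_4=0$ implies $x_3=x_2=x_1=0$.

We claim that $g^*$ lies in the monodromy group at $F$. The map $\GL_4\to\tS_k$ given by $a\mapsto F\circ a$ factors through $\ang{g}\backslash\GL_4$. Over $\GL_4$, the family of threefolds is trivialized by $(x,x_5)\mapsto(ax,x_5)$, and replacing $a$ by $ga$ changes this trivialization by $g$. Since $\GL_4$ is connected, the fundamental group of $\ang{g}\backslash\GL_4$ maps onto the covering group $\ang{g}$. This proves the claim.

Finally, let $\varepsilon=\xi^{-5}$ be the determinant of the matrix $g$. By \eqref{eqres}, the eigenvalues of $g^*$ on $\eta_1,\dots,\eta_4$ have product $\varepsilon^5$, and its eigenvalue on $\bar\eta_5$ is $\varepsilon^{-1}$. By \eqref{eqeigen},
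\[
{\det}_{\cO}(g^*)=\varepsilon^4=\xi^4,
\]
which generates $\mu_6$.
\end{proof}

\end{document}
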